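\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{conj}[teo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ejem}[teo]{Example}
\newtheorem{remark}[teo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Arboricity and the An--Knudsen conjecture on the homology of planar graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the top homology of the unordered configuration spaces of a graph is generated by products of star classes if and only if the edges between essential vertices can be covered by three forests. Each minimal graph that cannot be so covered carries a class which comes from no proper subgraph. This disproves, in every degree $i\geq3$, the conjecture of An and Knudsen that cycles, stars and theta graphs generate the homology of planar graph braid groups. Any correct list of planar generators has exponentially many members in degree $i$, and every planar graph is a minor of some member of the full list.
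\end{abstract}

{\small {\it 2020 Mathematics Subject Classification}: Primary: 55R80, 20F36; Secondary: 05C10, 05C70, 13D02.

{\it Keywords and phrases}: Configuration space on a graph, graph braid group, star class, arboricity, Koszul complex.}

\section{Introduction}
Byung Hee An and Ben Knudsen proved in \cite{AK} that three shapes account for the second homology of the unordered configuration spaces of a planar graph: the cycle, the star with three edges, and the theta graph $\Theta_4$ with four edges. Every class is obtained from these by disjoint union, embedding, and addition of particles on edges. They conjectured that cycles, stars and theta graphs suffice in all degrees \cite[Conjecture~1.2]{AK}. The statement holds in degree one by the work of Ko and Park \cite{KP}, and products of star classes are known to dominate as the number of particles grows \cite{ADK3}. We show that the conjecture fails in every degree $i\geq3$, and that no proper minor-closed family of planar graphs can replace the proposed list.

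Our argument has parallels with the treatment of trees by Aguilar-Guzm\'an, Gonz\'alez and Hoekstra-Mendoza \cite{AGH}. They sort the Morse-theoretic generators at a vertex of degree $d$ by the number $\ell$ of branches involved, finding $\binom{d-1}{\ell}$ types for each $\ell\geq2$. They then detect top-dimensional classes by tori in which each essential vertex receives its own pair of particles. We work on an arbitrary graph, with \'Swi\k{a}tkowski's chain model. The same binomial coefficients are the ranks of the terms of a free resolution of the module of star classes. The product of these resolutions over all vertices governs the tori. When its length is compared with the number of available edge variables, the inequality that comes out is Nash-Williams' condition for a graph to be a union of three forests.

This leads to two results on a graph with $m$ essential vertices. First, tori generate the homology in degree $m$ exactly when Nash-Williams' condition holds (Theorem~\ref{criterion}). In that case we get the top Betti numbers in closed form. This extends the known descriptions for trees \cite{MS,Ra} and trivalent graphs \cite{ADK1}, and covers all simple planar graphs. Second, a graph which violates the condition minimally carries one further generator, and this generator uses $2m-1$ particles (Theorem~\ref{circuit}). For $m=1$ and $m=2$ the minimal graphs are the loop and $\Theta_4$. Thus two items on the An--Knudsen list begin an infinite family, and that family has many planar members.

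The class on $\Theta_4$ was found by Chettih and L\"utgehetmann \cite{CL} and by Wiltshire-Gordon \cite{WG}. Classes that are not generated by products of one-dimensional classes were already known in all degrees $i\geq2$ \cite[Theorem~B]{CL}, and \cite{AK} announces a family on the graphs $K_{n,n+2}$, which are not planar for $n\geq3$. We know of no earlier counterexample to the conjecture. The commutative algebra we use is classical; testing a tensor product by its depth goes back to Auslander \cite{Au}.

Section~\ref{planar} draws the consequences for planar graphs, in both the unordered and the ordered setting. It closes with a counterexample of a different kind, the cube, which is simple, trivalent and $3$-connected.

\section{Preliminaries}
\subsection{The \'Swi\k{a}tkowski model}
A graph $\Gamma$ is a finite one-dimensional cell complex without isolated vertices. Loops and multiple edges are allowed. A vertex is \emph{essential} if its degree $d(v)$ is at least $3$. When working with the model below we assume, as we may for a graph with no circle component, that every other vertex has degree one. Write $V$ for the set of essential vertices, $m=|V|\geq1$, and $E$ for the set of all edges. The \emph{core} of $\Gamma$ has vertex set $V$ and consists of the edges with both ends in $V$.

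Let $F_n(\Gamma)$ and $B_n(\Gamma)$ be the ordered and unordered configuration spaces of $n$ particles, and put $B(\Gamma)=\bigsqcup_nB_n(\Gamma)$. Homology has integer coefficients unless we say otherwise. The number of particles is called the \emph{weight}. Adding a particle on an edge makes $H_*(B(\Gamma))$ a module over $R=\Z[E]$, where each edge has weight one \cite{ADK2}.

For $v\in V$, let $\delta_v$ be the group of integer combinations of half-edges at $v$ whose coefficients add up to zero. It is free of rank $d(v)-1$. Sending each half-edge to its edge defines $\partial\colon\delta_v\to R$. Set
$$C_v=\bigl(\delta_v\otimes R\xrightarrow{\ \partial\ }R\bigr),\qquad C(\Gamma)=\bigotimes_{v\in V}C_v,$$
where $\delta_v$ has degree one and weight one. Products over vertices are always taken over $R$.

\begin{teo}[{\cite{Sw}, \cite[Proposition~4.9]{ADK1}, \cite[Theorem~2.10]{ADK2}}]
There is an isomorphism of bigraded $R$-modules $H_*(B(\Gamma))\cong H_*(C(\Gamma))$, natural with respect to embeddings.
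\end{teo}

In particular the homology vanishes above degree $m$, and
$$M=M(\Gamma):=H_m(B(\Gamma))$$
is the module of cycles in the free module $C(\Gamma)_m=\bigotimes_v(\delta_v\otimes R)$.

Three distinct half-edges $h_1,h_2,h_3$ at $v$, lying on edges $e_1,e_2,e_3$, give the \emph{star cycle}
$$e_1(h_2-h_3)+e_2(h_3-h_1)+e_3(h_1-h_2)\in\delta_v\otimes R.$$
It is nonzero, has weight two, and describes two particles exchanging places on a $Y$-graph. A product of $m$ star cycles, one at each essential vertex, is the class of a torus in $B_{2m}(\Gamma)$. Let $T=T(\Gamma)\subseteq M$ be the submodule generated by these products. It vanishes in weights below $2m$.

\begin{defi}
A family $\mathcal G$ of connected graphs \emph{generates} $H_i(B(\Gamma))$ if this $R$-module is generated by the images of the groups $H_i(B(\Lambda))$ under topological embeddings $\Lambda\to\Gamma$, where every component of $\Lambda$ belongs to $\mathcal G$.
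\end{defi}

A star graph is the cone on a finite set, and a theta graph is the suspension of a finite set.

\begin{conj}[{\cite[Conjecture~1.2]{AK}}]\label{AKconj}
For every planar graph $\Gamma$ and every $i>0$, the family of cycle graphs, star graphs and theta graphs generates $H_i(B(\Gamma))$.
\end{conj}

\subsection{Arboricity}
For a set $W$ of vertices, let $e(W)$ be the number of edges with both ends in $W$.

\begin{teo}[Nash-Williams \cite{NW}]
The edges of a graph can be covered by three forests if and only if $e(W)\leq3|W|-3$ for every nonempty set $W$ of vertices.
\end{teo}

We call such a graph \emph{sparse}. A sparse graph has no loops.

\begin{defi}
A graph with $m$ vertices is a \emph{circuit} if it has $3m-2$ edges and $e(W)\leq3|W|-3$ for every nonempty proper set $W$ of vertices.
\end{defi}

The name comes from matroid theory: circuits are the graphs which are not sparse but become sparse when any edge is deleted. Hence every graph that is not sparse contains a circuit. The circuit with one vertex is a loop. A circuit with $m\geq2$ has no loops, and it is connected, since otherwise it would have at most $3m-6$ edges. Applying the inequality to the complement of a vertex $v$ gives
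\begin{equation}\label{four}
d(v)\geq(3m-2)-(3m-6)=4.
\end{equation}
So all its vertices are essential, and it equals its own core.

\begin{ejem}\label{tripled}
For $m\geq2$, take a path with $m$ vertices, triple each of its edges, and join its two ends by one more edge. The result $\Gamma_m$ is planar and has $3m-2$ edges. A proper set of vertices spans a disjoint union of paths whose edges have multiplicity at most three, so $\Gamma_m$ is a circuit. We have $\Gamma_2=\Theta_4$, while $\Gamma_3$ is a triangle with edge multiplicities $3,3,1$.
\end{ejem}

\subsection{Depth and local cohomology}
The ring $R$ is regular, so $\depth R_\p=\hgt\p$ for every prime $\p$. Besides the Auslander--Buchsbaum formula \cite[Theorem~1.3.3]{BH}, we need two standard facts.

\begin{lema}[{Acyclicity lemma \cite[Lemme~1.8]{PS}}]\label{acyclic}
Let $0\to L_s\to\cdots\to L_0$ be a complex of finitely generated free modules over a Noetherian local ring of depth at least $s$. If $H_j(L)$ has finite length for all $j>0$, then $H_j(L)=0$ for all $j>0$.
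\end{lema}

Next suppose that $R=\Z[t,y_1,\ldots,y_r]$ and $\m=(y_1,\ldots,y_r)$. The local cohomology $H^j_\m(R)$ vanishes for $j\neq r$, and $H^r_\m(R)$ is the free $\Z[t]$-module on the monomials $y_1^{-a_1}\cdots y_r^{-a_r}$ with all $a_i\geq1$. Tensoring a finite graded free resolution $K$ of a module $P$ with the \v{C}ech complex on the $y_i$ therefore gives graded isomorphisms
\begin{equation}\label{localcoh}
H^j_\m(P)\cong H_{r-j}\bigl(K\otimes_RH^r_\m(R)\bigr).
\end{equation}

\section{A resolution of the module of tori}\label{resolution}
Throughout this section, either $\Gamma$ has a sparse core, or $\Gamma$ is a circuit with $m\geq2$. In both cases there are no loops.

Fix $v\in V$, label its half-edges $h_0,\ldots,h_{d(v)-1}$, and take the differences $h_j-h_0$ as a basis of $\delta_v$. Their images under $\partial$ are part of a system of variables for $R$. They generate an ideal $J_v$, and their Koszul complex is exact in positive degrees. Consequently $N_v:=H_1(C_v)$ has the free resolution
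$$K_v:\qquad0\to\textstyle\bigwedge^{d(v)-1}\delta_v\otimes R\to\cdots\to\bigwedge^3\delta_v\otimes R\to\bigwedge^2\delta_v\otimes R,$$
of length $d(v)-3$. The term $\bigwedge^\ell\delta_v$ has weight $\ell$. Its basis is indexed by the $\ell$-element sets of branches other than $h_0$, which are the $\ell$-branch types of \cite[Section~4]{AGH}. The elements $(h_j-h_0)\wedge(h_k-h_0)$ map to star cycles, so star cycles generate $N_v$.

Put
$$K=\bigotimes_{v\in V}K_v,\qquad P=H_0(K)=\bigotimes_{v\in V}N_v.$$
Multiplication of cycles gives a map $\pi\colon P\to M$ with image $T$. We study it one prime at a time.

For $W\subseteq V$, let $c(W)$ be the number of components of the subgraph of the core induced on $W$, and set
$$\lambda(W)=\sum_{v\in W}(d(v)-3),\qquad\rho(W)=\hgt\Bigl(\,\sum_{v\in W}J_v\Bigr).$$

\begin{lema}\label{count}
Let $W\subseteq V$ be nonempty. If $\Gamma$ is a circuit and $W=V$, then $\rho(W)-\lambda(W)=1$. In all other cases $\rho(W)-\lambda(W)\geq2$.
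\end{lema}
\begin{proof}
Let $E_W$ be the set of edges having at least one end in $W$. Each of them touches exactly one component of the subgraph induced on $W$. The ideal $\sum_{v\in W}J_v$ is generated by the differences of edges touching the same component, so $\rho(W)=|E_W|-c(W)$. On the other hand $\sum_{v\in W}d(v)=|E_W|+e(W)$. If $W_1,\ldots,W_c$ are the vertex sets of the components, we get
$$\rho(W)-\lambda(W)=\sum_{j=1}^c\bigl(3|W_j|-e(W_j)-1\bigr).$$
When $\Gamma$ is a circuit and $W=V$, there is one summand and it equals $1$. Otherwise $e(W_j)\leq3|W_j|-3$ for each $j$, so every summand is at least $2$.
\end{proof}

\begin{prop}\label{key}
\begin{enumerate}
\item $K$ is a free resolution of $P$, and $\pi$ maps $P$ isomorphically onto $T$.
\item If the core of $\Gamma$ is sparse, then $M=T$.
\item If $\Gamma$ is a circuit, then $M/T$ is annihilated by a power of $\m:=\sum_{v\in V}J_v$.
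\end{enumerate}
\end{prop}
\begin{proof}
For a prime $\p$ of $R$, put $W(\p)=\{v\in V: J_v\subseteq\p\}$. If $v\notin W(\p)$, the differential of $(C_v)_\p$ is surjective. Then $(N_v)_\p$ is free, the complex $(K_v)_\p$ is homotopy equivalent to $(N_v)_\p$ placed in degree zero, and $(C_v)_\p$ is homotopy equivalent to $(N_v)_\p$ placed in degree one. This has two consequences.
\begin{itemize}
\item[(a)] $K_\p$ is homotopy equivalent to a complex of finitely generated free $R_\p$-modules concentrated in degrees $0,\ldots,\lambda(W(\p))$.
\item[(b)] If $W(\p)$ is empty, then $\pi_\p$ is an isomorphism.
\end{itemize}
Moreover, Lemma~\ref{count} gives
\begin{equation}\label{height}
\hgt\p\geq\rho(W(\p))\geq\lambda(W(\p)).
\end{equation}

Suppose that $\bigoplus_{j>0}H_j(K)\neq0$, and let $\p$ be minimal in its support. The modules $H_j(K_\p)$ with $j>0$ have finite length. By (a), \eqref{height} and Lemma~\ref{acyclic} they vanish, which is a contradiction. So $K$ resolves $P$.

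Now let $\p$ be a prime for which $W=W(\p)$ is nonempty. By (a), the projective dimension of $P_\p$ is at most $\lambda(W)$. The Auslander--Buchsbaum formula and Lemma~\ref{count} yield
\begin{equation}\label{depth}
\depth P_\p\geq\hgt\p-\lambda(W)\geq\rho(W)-\lambda(W)\geq1.
\end{equation}
Such a prime is therefore not associated to $P$, nor to its submodule $\ker\pi$. By (b), no other prime is associated to $\ker\pi$. Hence $\pi$ is injective, which completes item 1.

Finally, let $\p$ be an associated prime of $Q=M/T$, and let $k$ be the residue field of $R_\p$. By (b), $W=W(\p)$ is nonempty, so $\p\neq0$. As $M$ is torsion-free, $\operatorname{Hom}(k,M_\p)=0$. The exact sequence $0\to P\to M\to Q\to0$ then embeds the nonzero module $\operatorname{Hom}(k,Q_\p)$ in $\operatorname{Ext}^1(k,P_\p)$. Thus $\depth P_\p\leq1$, and all the inequalities in \eqref{depth} are equalities. By Lemma~\ref{count}, $\Gamma$ is a circuit and $W=V$. Also $\hgt\p=\rho(V)=\hgt\m$. Since $\m$ is a prime contained in $\p$, we get $\p=\m$.

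So $Q$ has no associated primes when the core is sparse, and none other than $\m$ when $\Gamma$ is a circuit. This proves items 2 and 3.
\end{proof}

\section{The top homology of $B(\Gamma)$}
We begin with circuits, where the quotient $M/T$ can be computed exactly.

\begin{teo}\label{circuit}
Let $\Gamma$ be a circuit with $m\geq2$ vertices.
\begin{enumerate}
\item $H_m(B_n(\Gamma))=0$ for $n<2m-1$, and $H_m(B_{2m-1}(\Gamma))$ is infinite cyclic.
\item If $\omega_\Gamma$ generates the latter group, then $M/T$ is a free $\Z[t]$-module on the class of $\omega_\Gamma$, with every edge acting as $t$.
\item If a topological embedding $\Lambda\to\Gamma$ is not surjective, then the image of $H_m(B(\Lambda))$ is contained in $T$.
\end{enumerate}
\end{teo}
\begin{proof}
List the edges as $e_0,\ldots,e_r$, where $r=3m-3\geq3$, and put $t=e_0$ and $y_j=e_j-e_0$. Since $\Gamma$ is connected, $\m=(y_1,\ldots,y_r)$.

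There is an exact sequence $0\to M\to C(\Gamma)_m\to Z\to0$ in which $C(\Gamma)_m$ is free and $Z$ is a submodule of a free module. As $r\geq2$, it follows that $H^0_\m(M)=H^1_\m(M)=0$. By Proposition~\ref{key}, the sequence $0\to P\to M\to M/T\to0$ then gives
$$M/T=H^0_\m(M/T)\cong H^1_\m(P).$$
The resolution $K$ has length $\lambda(V)=2|E|-3m=r-1$. So \eqref{localcoh} identifies $H^1_\m(P)$ with the kernel of
\begin{equation}\label{last}
K_{r-1}\otimes H^r_\m(R)\longrightarrow K_{r-2}\otimes H^r_\m(R).
\end{equation}

The module $K_{r-1}=\bigotimes_v\bigl(\bigwedge^{d(v)-1}\delta_v\otimes R\bigr)$ is free of rank one, on a generator of weight $\sum_v(d(v)-1)=2|E|-m$. By \eqref{four}, every $K_v$ has positive length. Hence the entries of the last differential of $K$ are, up to sign, the chosen generators of all the ideals $J_v$, and together they generate $\m$.

The kernel of \eqref{last} is therefore the annihilator of $\m$ in $K_{r-1}\otimes H^r_\m(R)$. This is the free $\Z[t]$-module on $(y_1\cdots y_r)^{-1}$ times the generator of $K_{r-1}$. That element has weight
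$$2|E|-m-r=|E|-m+1=2m-1.$$
As $T$ vanishes in weights below $2m$, items 1 and 2 follow.

For item 3, the image of $\Lambda$ is a proper closed subset of $\Gamma$, so it misses an open interval inside some edge $e$. After shrinking the interval we may assume that its closure also lies in the interior of $e$. Let $\Gamma_e$ be the result of removing it. The embedding factors through $\Gamma_e$. This graph has the same $m$ essential vertices as $\Gamma$, and its core $\Gamma-e$ is sparse. By Proposition~\ref{key}, $H_m(B(\Gamma_e))=T(\Gamma_e)$, and this module maps into $T(\Gamma)$.
\end{proof}

\begin{ejem}
For $\Gamma_2=\Theta_4$ we recover the theta class, which generates $H_2(B_3(\Theta_4))\cong\Z$ \cite{AK}. The triangle $\Gamma_3$ has degrees $4,6,4$, so $K$ has length $1+3+1=5$, while $r=6$. The new class generates $H_3(B_5(\Gamma_3))\cong\Z$. A product of a theta class and a star class would have the same degree and weight. However, every copy of $\Theta_4$ in $\Gamma_3$ passes through the third vertex, which leaves no room for the star.
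\end{ejem}

We can now decide for which graphs the tori account for the top homology.

\begin{teo}\label{criterion}
For a graph $\Gamma$ with $m\geq1$ essential vertices, the following are equivalent:
\begin{enumerate}
\item the edges of the core can be covered by three forests;
\item $H_m(B(\Gamma))$ is generated over $R$ by products of $m$ star classes;
\item $H_m(B_{2m-1}(\Gamma))=0$.
\end{enumerate}
\end{teo}
\begin{proof}
Proposition~\ref{key} shows that 1 implies 2, and 2 implies 3 by comparing weights.

Suppose that the core is not sparse. Then it contains a circuit, with vertex set $W$ say. There is a nonzero cycle $\omega\in\bigotimes_{v\in W}(\delta_v\otimes R)$ of weight $2|W|-1$. For $|W|\geq2$ it is provided by Theorem~\ref{circuit}, because the chain complex of the circuit embeds in $\bigotimes_{v\in W}C_v$. For $|W|=1$ it is the difference of the two half-edges of the loop. Multiply $\omega$ by a star cycle at each vertex of $V\setminus W$. The product is a cycle of degree $m$ and weight $2m-1$. It is nonzero, being a tensor product of nonzero elements of free modules over a domain. There are no boundaries in degree $m$, so 3 fails.
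\end{proof}

\begin{coro}\label{betti}
If the core of $\Gamma$ is sparse, then
$$\sum_{n\geq0}\rank H_m(B_n(\Gamma))\,z^n=\frac{1}{(1-z)^{|E|}}\prod_{v\in V}\ \sum_{\ell\geq2}(-1)^\ell\binom{d(v)-1}{\ell}z^\ell.$$
For a circuit with $m\geq2$, the same formula holds after adding $z^{2m-1}/(1-z)$ to the right-hand side.
\end{coro}
\begin{proof}
The displayed expression is the Hilbert series of $T$, computed from the resolution $K$. Now apply Proposition~\ref{key} and Theorem~\ref{circuit}.
\end{proof}

By Euler's formula, the first part of Corollary~\ref{betti} applies whenever the core is simple and planar.

\section{Generators in the planar case}\label{planar}
Example~\ref{tripled} gives one planar circuit of each size. The next lemma gives many more. Call a simplicial triangulation of the $2$-sphere \emph{simple} if every $3$-cycle in its $1$-skeleton bounds a face.

\begin{lema}\label{triangulation}
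Doubling any four distinct edges in the $1$-skeleton of a simple triangulation $\Delta$ produces a planar circuit.
\end{lema}
\begin{proof}
If $\Delta$ has $m$ vertices, the new graph is planar and has $(3m-6)+4=3m-2$ edges. Let $W$ be a nonempty proper set of vertices. For $|W|=1,2,3$ we have $e(W)\leq0,2,6$ respectively, as required.

Let $|W|\geq4$, and suppose that $W$ spans $3|W|-6$ edges of $\Delta$. These edges form a maximal planar graph, which is the $1$-skeleton of a triangulated sphere. Each face of that sphere is bounded by a $3$-cycle of $\Delta$, and this cycle bounds a face of $\Delta$. So $\Delta$ contains a $2$-sphere with vertex set $W$ as a subcomplex, which forces $W$ to contain all the vertices. Hence $W$ spans at most $3|W|-7$ edges of $\Delta$, and $e(W)\leq3|W|-3$ after doubling.
\end{proof}

\begin{teo}\label{main}
Let $i\geq3$, and let $\mathcal G$ be a family of connected graphs which generates $H_i(B(\Gamma))$ for every planar graph $\Gamma$. Then every planar circuit with $i$ vertices is homeomorphic to a member of $\mathcal G$. In particular:
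\begin{enumerate}
\item Conjecture~\ref{AKconj} is false in every degree $i\geq3$.
\item The number of members of $\mathcal G$ with exactly $i$ essential vertices is bounded below by a function growing exponentially in $i$.
\item If $\mathcal G$ generates the homology of all planar graphs in all degrees, then every planar graph is a minor of a member of $\mathcal G$.
\end{enumerate}
The same conclusions hold with rational coefficients.
\end{teo}
\begin{proof}
Let $\Gamma$ be a planar circuit with $i$ vertices. By Theorem~\ref{circuit}, the classes coming from non-surjective embeddings generate a submodule of $T$, and $M/T$ is nonzero, even rationally. So some embedding $\Lambda\to\Gamma$ with components in $\mathcal G$ is surjective. It is then a homeomorphism, and $\Lambda$ is connected.

For item 1, take the graph $\Gamma_i$ of Example~\ref{tripled}. It has $i\geq3$ essential vertices, whereas cycles, stars and theta graphs have at most two.

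For item 2, Tutte showed that the number of simple triangulations with $i$ vertices grows exponentially \cite{Tu}. (He counts rooted ones, which changes the count by a factor at most linear in $i$.) Triangulations with non-isomorphic $1$-skeleta give non-homeomorphic circuits in Lemma~\ref{triangulation}, and a simple triangulation is determined by its $1$-skeleton.

For item 3, any planar graph is a minor of the $1$-skeleton of a simplicial triangulation of the sphere, and hence of the $1$-skeleton of its barycentric subdivision. The latter triangulation is simple, so Lemma~\ref{triangulation} applies to it.
\end{proof}

Labelling the particles does not shorten the list.

\begin{coro}
Let $i\geq3$, and let $\mathcal G$ be a family of connected graphs. Assume that, for every planar $\Gamma$ and every $n$, the group $H_i(F_n(\Gamma))$ is spanned by classes from embedded graphs whose components lie in $\mathcal G$. Then $\mathcal G$ contains every planar circuit with $i$ vertices, up to homeomorphism.
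\end{coro}
\begin{proof}
For such a circuit $\Gamma$ and $n=2i-1$, the finite covering $F_n(\Gamma)\to B_n(\Gamma)$ induces a surjection onto $H_i(B_n(\Gamma);\Q)\cong\Q$. By Theorem~\ref{circuit}, classes from non-surjective embeddings map to zero.
\end{proof}

\begin{remark}
Planarity is not used in Theorem~\ref{circuit}. So a family that generates in degree $i$ for all graphs must contain all circuits with $i$ vertices. There are finitely many of these, so our results are compatible with the conjecture that finitely many generators suffice in each fixed degree (see \cite{HKW}).
\end{remark}

\subsection{A trivalent counterexample}
Planar circuits with at least two vertices have multiple edges and high valences. Neither feature is needed for Conjecture~\ref{AKconj} to fail, once we look below the top degree.

\begin{teo}\label{cube}
Let $\Gamma$ be the $1$-skeleton of the cube. Then $H_3(B_4(\Gamma);\Q)\neq0$, while the submodule generated by cycles, stars and theta graphs vanishes rationally in this degree and weight.
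\end{teo}
\begin{proof}
Take indices modulo $4$. Let $p_j$ and $q_j$ be the bottom and top vertices, and let the edges be $x_j=p_jp_{j+1}$, $x'_j=q_jq_{j+1}$ and $w_j=p_jq_j$. Write $[e-e']_v\in\delta_v$ for the difference of the half-edges of $e$ and $e'$ at $v$.

Over $S=\Z[y_1,\ldots,y_4]$ consider the complex
$$\widehat D=\bigotimes_j\bigl(Sa_j\oplus Sb_{j-1}\to S\bigr),\qquad\partial a_j=\partial b_j=y_j.$$
It is $\Z^4$-graded, with $y_j$, $a_j$ and $b_j$ in the degree of the $j$-th unit vector. Let $D$ be its summand of degree $(1,1,1,1)$. A basis monomial of $D$ contains exactly one of $y_j,a_j,b_j$ for each $j$, and never contains both $b_{j-1}$ and $a_j$.

Thus $D$ is the augmented chain complex of the simplicial complex of independent sets in the $8$-cycle $a_1b_1a_2b_2a_3b_3a_4b_4$, graded by cardinality. Its ranks in degrees $0,\ldots,4$ are $1,8,20,16,2$, so its Euler characteristic is $-1$. The simplicial complex is connected, which means that $H_1(D)=0$. Hence $H_3(D;\Q)\neq0$.

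Define $\iota\colon D\to C(\Gamma)$ by the substitutions
\begin{gather*}
y_j\mapsto x_j-x'_j,\qquad a_j\mapsto[x_j-w_j]_{p_j}+[w_j-x'_j]_{q_j},\\
b_j\mapsto[x_j-w_{j+1}]_{p_{j+1}}+[w_{j+1}-x'_j]_{q_{j+1}}.
\end{gather*}
The factors of a basis monomial are sent to chains at disjoint sets of vertices, so their product is defined. The images of $a_j$ and $b_j$ both have boundary $x_j-x_j'$. Hence $\iota$ is a chain map, and it lands in weight $4$.

In the other direction, define $\varphi\colon C(\Gamma)\to\widehat D$ by sending $x_j$ to $y_j$, the half-edge of $x_j$ at $p_j$ to $a_j$, the half-edge of $x_j$ at $p_{j+1}$ to $b_j$, and all other edges and half-edges to zero. This is a chain map, and $\varphi\iota$ is the inclusion of the summand $D$. Therefore $H_3(B_4(\Gamma);\Q)\neq0$.

For the second assertion, consider a disjoint union of cycles, stars and theta graphs embedded in $\Gamma$. By the K\"unneth theorem, its rational homology is spanned by products of classes on the components. Suppose such a product is nonzero and has degree $3$ and weight at most $4$.

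Since $\Gamma$ is trivalent, the only component that can contribute in degree two is the theta graph with three edges. By Corollary~\ref{betti}, it does so only in weight at least four. So every factor has weight at least twice its degree, except for factors of degree one and weight one. The bound on the weight forces at least two factors of the latter kind. Each of them lives on a component containing a cycle. Two disjoint cycles in the cube cover all eight vertices, so the remaining components lie inside open edges and have no homology in positive degree. The product then has degree $2$, a contradiction.
\end{proof}

\begin{remark}
We have not determined a complete list of planar generators. The cube contains no circuit, even after subdivision, since it is trivalent and a circuit with $m\geq2$ has degrees at least four. So adding the circuits to the An--Knudsen list is not enough. We do not know whether the \emph{top} homology of every graph is generated by products of star classes, loop classes and the classes $\omega_\Gamma$.
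\end{remark}

\end{document}
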